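\documentclass[11pt]{amsart}

\usepackage[centertags]{amsmath}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Twr}{\mathbf{T}^{\mathrm{wr}}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\err}{err}

\begin{document}

\title[Acyclic random mappings]{A short construction of the continuum evolution of acyclic random mappings}
\author{Claude}
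\date{Autonomous unpublished manuscript}


\begin{abstract}
A mapping of a finite set into itself is acyclic if all of its periodic
points are fixed. Resampling one value at a time gives a Markov chain on such
mappings. Evans and Lidman constructed the candidate for its scaling limit, a
recurrent Hunt process on weighted rooted compact real trees that is symmetric
with respect to the law of the tree coded by twice a reflected Brownian bridge.
We give a short proof of their theorem, with the same state space, Dirichlet
form and domain. The jump measure is symmetric by the strong Markov property of
the bridge, the jumps are square-integrable by H\"older continuity, and the
capacity is tight by dominated convergence. The proof uses no local times, no
path transformations, no excursion theory and no estimates on trimmed trees.
\end{abstract}

\maketitle

\section{Introduction}
\label{S:intro}

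Call a mapping $\varphi$ of $[n]:=\{1,\ldots,n\}$ into itself \emph{acyclic} if
each of its periodic points is a fixed point. Join every non-fixed point $i$ to
$\varphi(i)$, and join every fixed point to one additional vertex. The result is
a tree, rooted at the additional vertex, from which $\varphi$ can be read off.
Aldous and Pitman \cite{AP} showed that a walk coding a uniform random mapping of
$[n]$ converges, after rescaling, to twice a reflected Brownian bridge. The real
tree ($\R$-tree) coded by that limit is also the continuum counterpart of a large
uniform acyclic mapping.

Evans and Lidman \cite{EL} considered the Markov chain that picks $i\in[n]$
uniformly and resamples $\varphi(i)$ uniformly among the values that keep the
mapping acyclic. On the tree, a step detaches the subtree above $i$ and grafts it
somewhere else. This suggests continuum dynamics on an $\R$-tree that carries a
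root and a probability measure, its \emph{weight}. Cut points arrive at a rate
given by the length measure, and the subtree above a cut point moves to a location
drawn from the weight conditioned on the rest of the tree. The total rate is
typically infinite, so this description does not by itself define a process. The
main theorem of \cite{EL}, which is Theorem~\ref{T:main} below, says that the
corresponding bilinear form is the Dirichlet form of a recurrent Hunt process.

The proof in \cite{EL} builds on the construction of the subtree prune and regraft
process by Evans and Winter \cite{EW}. It turns the bridge into a Brownian excursion
by the local time transformation of Bertoin and Pitman \cite{BP}, follows the length
measure through that transformation, and applies a decomposition of the excursion
from \cite{EW}. Jump sizes are controlled with the series for the law of the maximum
of the excursion. The remaining steps, which include tightness of the capacity, are
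obtained by adapting Lemmas~7.1, 7.2, 7.5--7.7 and Theorem~7.3 of \cite{EW}.

Our aim is to prove the same theorem directly. There are four steps.
\begin{itemize}
\item
The distance-like function $\Delta$ that defines the domain of the form is within a
factor of $2$ of a complete separable metric (Proposition~\ref{P:metric}). The metrics
of \cite{EL,EW} are comparable to $\Delta^{1/4}$ instead.
\item
The integral of the squared jump size is bounded, path by path, in terms of a
H\"older constant (Lemmas~\ref{L:jump} and~\ref{L:holder}). No distribution has to be
computed.
\item
Run the bridge forwards and backwards from a fixed time until it falls to a level $a$.
After integration over $a$, the two outer pieces form a single bridge with a uniformly
placed mark (Proposition~\ref{P:cut}). This gives the symmetry of the jump measure.
\item
By the first two steps and dominated convergence, the truncated distance to the first
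$n$ terms of a dense sequence tends to zero in energy. This gives tightness, with no
further information about trees.
\end{itemize}

No result of \cite{EL} or \cite{EW} is assumed. We quote only general facts: basic
properties of the Gromov--Hausdorff--Prohorov metric and of Markov bridges,
Kolmogorov's continuity criterion, and the existence and recurrence criteria of
Dirichlet form theory. Like \cite{EL}, we do not prove that the discrete chains
converge; they serve only as motivation.

Several of the ideas have earlier sources. Deducing symmetry from a decomposition with
a uniform insertion point is the strategy of \cite{EW,EL}, and the collapsing map in
Lemma~\ref{L:jump} is taken from \cite{EL}. Splitting a path at a typical time into two
first passage paths is the idea behind Bismut's description of the It\^o measure
\cite{Bi}. Proving tightness with distances to a dense sequence is a device of R\"ockner
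and Schmuland \cite{RS92,RS95}, who used it for forms of gradient type.

\section{Weighted $\R$-trees}
\label{S:trees}

A \emph{compact $\R$-tree} is a compact metric space in which any two distinct points
are joined by exactly one arc, that arc being isometric to an interval. Let $\Twr$ be
the set of compact $\R$-trees $(X,d_X)$ with a root $\rho_X\in X$ and a Borel probability
measure $\nu_X$, taken up to isometries that preserve the root and the measure. We write
\[
d_{\mathrm P}(\mu,\mu'):=\inf\{\varepsilon>0:\mu(C)\le\mu'(C^\varepsilon)+\varepsilon
\text{ for all closed }C\}
\]
for the Prohorov metric, where $C^\varepsilon$ is the open $\varepsilon$-neighborhood of $C$.

\begin{definition}
For $X,Y\in\Twr$ and a Borel map $\phi:X\to Y$ with $\phi(\rho_X)=\rho_Y$, put
\[
\dis\phi:=\sup_{x,x'\in X}|d_X(x,x')-d_Y(\phi(x),\phi(x'))|,
\qquad
\err\phi:=\dis\phi\vee d_{\mathrm P}(\phi_*\nu_X,\nu_Y).
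\]
Let $\vec\Delta(X,Y)$ be the infimum of $\err\phi$ over all such maps, and set
\[
\Delta(X,Y):=\vec\Delta(X,Y)\vee\vec\Delta(Y,X),
\qquad
d_{\mathrm{GH^{wr}}}(X,Y):=\inf\sum_{i=1}^{n-1}\Delta(Z_i,Z_{i+1})^{1/4}.
\]
The last infimum is over finite sequences in $\Twr$ with $Z_1=X$ and $Z_n=Y$.
\end{definition}

The function $\Delta$ is called $\Delta_{\mathrm{GH^{wr}}}$ in \cite{EL}, where $\Twr$ is
given the topology of $d_{\mathrm{GH^{wr}}}$.

We also use the Gromov--Hausdorff--Prohorov distance $d_{\mathrm{GHP}}(X,Y)$. It is the
infimum, over isometric embeddings of $X$ and $Y$ in a common metric space, of the sum of
the distance between the roots, the Hausdorff distance between the spaces, and the Prohorov
distance between the weights. The following facts are standard; see
\cite[Sections 2 and 3]{ADH}. The space $(\Twr,d_{\mathrm{GHP}})$ is a separable metric
space. A sequence in it has a convergent subsequence if the diameters are bounded and, for
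each $\varepsilon>0$, the number of sets of diameter at most $\varepsilon$ needed to cover
a term is bounded.

\begin{proposition}
\label{P:metric}
The formula
\[
D(X,Y):=\sup_{Z\in\Twr}\bigl|\vec\Delta(Z,X)-\vec\Delta(Z,Y)\bigr|
\]
defines a complete separable metric on $\Twr$. It satisfies $\Delta\le D\le2\Delta$ and
induces the same topology as $d_{\mathrm{GH^{wr}}}$.
\end{proposition}

\begin{proof}
Let $\phi:Z\to X$ and $\psi:X\to Y$ be root-preserving Borel maps. Then
$\dis(\psi\circ\phi)\le\dis\phi+\dis\psi$. Since
$(\psi^{-1}C)^\varepsilon\subseteq\psi^{-1}(C^{\varepsilon+\dis\psi})$, pushing forward by
$\psi$ increases Prohorov distances by at most $\dis\psi$. Hence
\[
d_{\mathrm P}(\psi_*\phi_*\nu_Z,\nu_Y)
\le d_{\mathrm P}(\phi_*\nu_Z,\nu_X)+\dis\psi+d_{\mathrm P}(\psi_*\nu_X,\nu_Y),
\]
and so
\[
\vec\Delta(Z,Y)\le\vec\Delta(Z,X)+2\vec\Delta(X,Y).
\]
(This computation is also in \cite[(2.15)]{EW}. What matters here is that the first
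coefficient on the right is $1$.) It follows that $D\le2\Delta$, while the choices $Z=X$
and $Z=Y$ give $D\ge\Delta$. By its form, $D$ is a pseudo-metric. So is $D^{1/4}$, and
therefore
\[
(D/2)^{1/4}\le d_{\mathrm{GH^{wr}}}\le D^{1/4}.
\]

Suppose that $D(X,Y)=0$, and take $\phi_n:X\to Y$ with $\err\phi_n\to0$. A subsequence
converges on a countable dense set. It then converges uniformly, because $\dis\phi_n\to0$
and $X$ is compact. The limit $\phi$ is an isometric embedding that preserves root and
weight. In the same way there is an isometric embedding $\psi:Y\to X$. An isometric
embedding of a compact metric space in itself is onto \cite[Theorem 1.6.14]{BBI}. Thus
$\phi\circ\psi$ is onto, so $\phi$ is onto and $X=Y$ in $\Twr$.

Next suppose that $d_{\mathrm{GHP}}(X,Y)<\varepsilon$, and embed $X$ and $Y$ accordingly.
Send $\rho_X$ to $\rho_Y$, and send any other $x\in X$ to the first term of a fixed dense
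sequence in $Y$ whose distance from $x$ is less than $\varepsilon$. This Borel map moves
every point by less than $\varepsilon$, so its error is at most $2\varepsilon$. Hence
$D\le2\Delta\le4d_{\mathrm{GHP}}$, and $D$ is separable.

Finally, let $(X_n)$ be $D$-Cauchy. Given $\varepsilon>0$, there is an $m$ such that every
$X_n$ with $n\ge m$ maps into $X_m$ with distortion at most $\varepsilon$. This bounds the
diameters. Moreover, a finite cover of $X_m$ by sets of diameter at most $\varepsilon$ pulls
back to a cover of $X_n$ by sets of diameter at most $2\varepsilon$. So a subsequence
converges for $d_{\mathrm{GHP}}$, and hence for $D$. Thus $D$ is complete.
\end{proof}

\section{Trees and continuous paths}
\label{S:paths}

A \emph{path} is a continuous function $f:[0,\zeta(f)]\to\R_+$ with duration
$0<\zeta(f)<\infty$. Let $\Omega_+$ be the set of paths that vanish at both ends, and let
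$\Omega_+^1$ consist of those with duration $1$. For $f\in\Omega_+$, the quotient of
$[0,\zeta(f)]$ by the pseudo-metric
\[
d_f(s,t):=f(s)+f(t)-2\min_{[s\wedge t,\,s\vee t]}f
\]
is a compact $\R$-tree $T_f$. We root it at the class of $0$ and give it the image of
Lebesgue measure, which has mass $\zeta(f)$. The map $f\mapsto T_f$ from $\Omega_+^1$, with
the uniform norm, to $\Twr$ is continuous for $d_{\mathrm{GHP}}$ \cite[Section 3]{ADH}, and
hence for $D$.

\begin{definition}
For $g,e\in\Omega_+$ and $0\le v\le\zeta(g)$, the result of \emph{inserting} $e$ into $g$
at time $v$ is the path
\[
(g\oplus_v e)(t):=
\begin{cases}
g(t), & 0\le t\le v,\\
g(v)+e(t-v), & v\le t\le v+\zeta(e),\\
g(t-\zeta(e)), & v+\zeta(e)\le t\le\zeta(g)+\zeta(e).
\end{cases}
\]
\end{definition}

Changing $v$ moves a subtree. The next lemma bounds the size of such a move.

\begin{lemma}
\label{L:jump}
If $\zeta(g)+\zeta(e)=1$ and $v,w\in[0,\zeta(g)]$, then
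\[
\Delta\bigl(T_{2(g\oplus_v e)},T_{2(g\oplus_w e)}\bigr)\le(4\max e)\vee\zeta(e).
\]
\end{lemma}

\begin{proof}
Call the two trees $T'$ and $T''$. Since $e\ge0$, the insertion does not alter distances
between the times that come from $g$. Thus both trees contain a copy of $S:=T_{2g}$ with
the same root, and the weight of each is the measure of $S$ plus a measure of mass
$\zeta(e)$. Let $x\in S$ be the class of $v$. Every point of $T'\setminus S$ is within
distance $2\max e$ of $x$.

Define $\phi:T'\to S\subseteq T''$ to be the identity on $S$ and to equal $x$ elsewhere.
Then $\dis\phi\le4\max e$. Both $\phi_*\nu_{T'}$ and $\nu_{T''}$ dominate the measure of
$S$, which has mass $1-\zeta(e)$, so their Prohorov distance is at most $\zeta(e)$. The same
argument applies with $v$ and $w$ exchanged.
\end{proof}

\begin{definition}
Let $f\in\Omega_+^1$ and $a>0$. Each connected component $]v,v+r[$ of $\{f>a\}$ determines
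a unique triple $(g,e,v)$ with $\zeta(e)=r$ and $f=g\oplus_v e$. Here $e=f(v+\cdot)-a$ is an
excursion of $f$ above $a$, and $g$ is what remains when it is removed. Write
$\mathcal G(f,a)$ for the set of these triples, and put
\[
M_f:=\int_0^\infty\dd a\sum_{(g,e,v)\in\mathcal G(f,a)}\delta_{(g,e,v)}.
\]
\end{definition}

The measure $M_f$ describes, in terms of paths, cutting $T_f$ at a point chosen according
to length. The component that belongs to $(g,e,v)$ has Lebesgue measure $\zeta(e)$. So, for
Borel $H\ge0$,
\begin{equation}
\label{E:area}
\int H\,\dd M_f=\int_0^1\dd s\int_0^{f(s)}\dd a\,\frac{H(g,e,v)}{\zeta(e)},
\end{equation}
where on the right $(g,e,v)$ comes from the component of $\{f>a\}$ that contains $s$. This
triple is a Borel function of $(f,s,a)$, so $f\mapsto M_f$ is a kernel.

\begin{lemma}
\label{L:holder}
If $f\in\Omega_+^1$ satisfies $|f(t)-f(s)|\le C|t-s|^{2/5}$ for all $s,t$, then
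\[
\int\zeta(e)^2\,\dd M_f\le C
\qquad\text{and}\qquad
\int(\max e)^2\,\dd M_f\le2C^3.
\]
\end{lemma}

\begin{proof}
We have $f\le C$ and $\zeta(e)\le1$, so the first bound is immediate from \eqref{E:area}.
The excursion $e$ that corresponds to $(s,a)$ in \eqref{E:area} satisfies
$f(s)-a\le\max e\le C\zeta(e)^{2/5}$. Therefore
\[
\frac{(\max e)^2}{\zeta(e)}\le\frac{C^{5/2}}{\sqrt{\max e}}\le\frac{C^{5/2}}{\sqrt{f(s)-a}}.
\]
The integral of the right side over $0<a<f(s)$ is $2C^{5/2}\sqrt{f(s)}\le2C^3$.
\end{proof}

\section{Reflected Brownian bridge and length measure}
\label{S:bridge}

Write $\overleftarrow f$ for the time reversal of a path $f$. If $f'$ starts where $f$ ends,
write $f*f'$ for their concatenation. For measures on paths, $*$ denotes the image of the
product measure under concatenation.

Let $q_t(x,y)$ be the transition density of reflected Brownian motion with respect to
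Lebesgue measure on $\R_+$. Let $\Q^t_{x,y}$ be $q_t(x,y)$ times the law of its bridge from
$x$ to $y$ with duration $t$. That is, for each $u<t$, the path up to time $u$ has density
$q_{t-u}(f(u),y)$ under $\Q^t_{x,y}$ with respect to reflected Brownian motion started at
$x$. The law of the standard reflected Brownian bridge is
\[
\PP_+:=\Q^1_{0,0}/q_1(0,0).
\]

We need three standard properties of bridges; see \cite{FPY}. First, since $q_t$ is
symmetric, time reversal takes $\Q^t_{x,y}$ to $\Q^t_{y,x}$. Second, the Markov property
gives
\begin{equation}
\label{E:markov}
\Q^{s+t}_{0,0}=\int_0^\infty\dd x\;\Q^s_{0,x}*\Q^t_{x,0}.
\end{equation}
Third, let $\W_y$ be the law of a Brownian path that starts at $y>0$ and ends on first
hitting $0$. Then, for $a,y>0$,
\begin{equation}
\label{E:passage}
\Q^t_{a+y,0}=\int\W_y(\dd\beta)\,\mathbf 1\{\zeta(\beta)<t\}\;
\delta_{a+\beta}*\Q^{t-\zeta(\beta)}_{a,0}.
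\end{equation}
To see this, let $\tau$ be the hitting time of $a$, before which there is no reflection. By
the strong Markov property of reflected Brownian motion and the density above, the two sides
agree on events that are contained in $\{\tau<u\}$ and determined by time $u<t$. Both sides
are carried by $\{\tau<t\}$, so we may let $u\uparrow t$.

The next result says that, given the excursion removed from the bridge and the path that
remains, the time of removal is uniform.

\begin{proposition}
\label{P:cut}
There is a measure $\Lambda$ on the pairs $(g,e)\in\Omega_+\times\Omega_+$ with
$\zeta(g)+\zeta(e)=1$ such that, for all Borel $H\ge0$,
\[
\int\PP_+(\dd f)\int H\,\dd M_f
=\int\Lambda(\dd g,\dd e)\int_0^{\zeta(g)}\dd v\,H(g,e,v).
\]
\end{proposition}

\begin{proof}
By \eqref{E:area}, the left side multiplied by $q_1(0,0)$ is
\[
I:=\int_0^1\dd s\int_0^\infty\dd a\int\Q^1_{0,0}(\dd f)\,
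\mathbf 1\{f(s)>a\}\,\frac{H(g,e,v)}{\zeta(e)}.
\]
Fix $s$ and $a$. By \eqref{E:markov}, the restriction of $\Q^1_{0,0}$ to $\{f(s)>a\}$ is
\[
\int_0^\infty\dd y\;\Q^s_{0,a+y}*\Q^{1-s}_{a+y,0}.
\]
Apply \eqref{E:passage} to the second factor and to the time reversal of the first. This
writes
\[
f=g_1*(a+\overleftarrow\alpha)*(a+\beta)*g_2.
\]
Here $(\alpha,\beta)$ is governed by $\W_y\otimes\W_y$, restricted to
$\zeta(\alpha)<s<1-\zeta(\beta)$, and then $(g_1,g_2)$ is governed by
$\Q^{s-\zeta(\alpha)}_{0,a}\otimes\Q^{1-s-\zeta(\beta)}_{a,0}$. In these terms,
\[
e=\overleftarrow\alpha*\beta,\qquad g=g_1*g_2,\qquad v=s-\zeta(\alpha).
\]
Use Tonelli's theorem and replace the variable $s$ by $v$ to get
\[
\begin{split}
I={}&\int_0^\infty\dd y\int\W_y(\dd\alpha)\,\W_y(\dd\beta)\,
\frac{\mathbf 1\{\zeta(e)<1\}}{\zeta(e)}\int_0^{1-\zeta(e)}\dd v\\
&\qquad\times\int_0^\infty\dd a\int
\bigl(\Q^v_{0,a}*\Q^{1-\zeta(e)-v}_{a,0}\bigr)(\dd g)\,H(g,e,v).
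\end{split}
\]
By \eqref{E:markov} again, the second line equals
$\int\Q^{1-\zeta(e)}_{0,0}(\dd g)\,H(g,e,v)$, and the measure in this integral does not
depend on $v$. The claim therefore holds with
\[
\Lambda(\dd g,\dd e):=\frac{\mathbf 1\{\zeta(e)<1\}}{q_1(0,0)\,\zeta(e)}
\int_0^\infty\dd y\;(\W_y\otimes\W_y)\{\overleftarrow\alpha*\beta\in\dd e\}\;
\Q^{1-\zeta(e)}_{0,0}(\dd g).
\qedhere
\]
\end{proof}

\section{A symmetric measure on $\Twr\times\Twr$}
\label{S:symmetric}

\begin{definition}
Define a measure $\J_+$ on $\Omega_+^1\times\Omega_+^1$ by
\[
\int F\,\dd\J_+:=\int\PP_+(\dd f)\int M_f(\dd g,\dd e,\dd v)\,
\frac{1}{\zeta(g)}\int_0^{\zeta(g)}\dd w\,F(f,g\oplus_w e).
\]
Let $\mathbf P$ be the image of $\PP_+$ under $f\mapsto T_{2f}$. Let $\mathbf J$ be twice the
image of $\J_+$ under $(f',f'')\mapsto(T_{2f'},T_{2f''})$.
\end{definition}

These are the measures of the same names in \cite{EL}. There the new location of the
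excursion is uniform on $[0,1]\setminus[v,v+\zeta(e)]$. Closing the gap turns that location
into our uniform point $w$ of $[0,\zeta(g)]$.

\begin{proposition}
\label{P:J}
\begin{itemize}
\item[(i)] The measure $\mathbf J$ is invariant under exchange of the two coordinates.
\item[(ii)] If $\mathbf P(A)=0$, then
$\mathbf J(A\times\Twr)=\mathbf J(\Twr\times A)=0$.
\item[(iii)] We have $\int\Delta^2\,\dd\mathbf J<\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Under $M_f$ we have $f=g\oplus_v e$, so Proposition~\ref{P:cut} gives
\[
\int F\,\dd\J_+=\int\frac{\Lambda(\dd g,\dd e)}{\zeta(g)}
\int_0^{\zeta(g)}\dd v\int_0^{\zeta(g)}\dd w\;F(g\oplus_v e,g\oplus_w e).
\]
Now exchange $v$ and $w$.

\noindent
(ii) The first set is null by the definition of $\J_+$, and the second is null by (i).

\noindent
(iii) Let $C(f)$ be the smallest constant allowed in Lemma~\ref{L:holder}. The increments of
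a Brownian bridge $b$ are centered Gaussian with variance at most $|t-s|$, so
$\mathbb E|b_t-b_s|^{12}\le c|t-s|^6$. By Kolmogorov's criterion \cite[Theorem I.2.1]{RY},
the H\"older constant of $b$ of any order below $5/12$ has a finite twelfth moment. Since
$2/5<5/12$ and $\PP_+$ is the law of $|b|$, we have $C\in L^{12}(\PP_+)$.
Lemmas~\ref{L:jump} and~\ref{L:holder} now give
\[
\int\Delta^2\,\dd\mathbf J\le2\int\PP_+(\dd f)\,\bigl(32\,C(f)^3+C(f)\bigr)<\infty.
\qedhere
\]
\end{proof}

\section{A Dirichlet form}
\label{S:form}

\begin{definition}
For a Borel function $u$ on $\Twr$, put $\nabla u(T',T''):=u(T'')-u(T')$. Define
\[
\CE(u,u'):=\int\nabla u\,\nabla u'\,\dd\mathbf J
\quad\text{on}\quad
\CD^*(\CE):=\{u\in L^2(\mathbf P):\nabla u\in L^2(\mathbf J)\},
\]
and set $\|u\|_\CE^2:=\CE(u,u)+\int u^2\,\dd\mathbf P$. Let $\CL$ be the set of bounded
functions $u:\Twr\to\R$ such that $|\nabla u|\le c\,\Delta$ for some constant $c$.
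\end{definition}

The process will come from the general existence theorem for quasi-regular forms, in the
following special case. Let $E$ be a Polish space with a Borel probability measure $m$, and
let $(\CE,\mathcal F)$ be a symmetric Dirichlet form on $L^2(m)$ with $1\in\mathcal F$. Give
$\mathcal F$ its form norm, and suppose that:
\begin{itemize}
\item[(Q1)] there are compact sets $K_1\subseteq K_2\subseteq\cdots$ such that the functions
in $\mathcal F$ that vanish $m$-a.e.\ outside some $K_j$ are dense in $\mathcal F$;
\item[(Q2)] the continuous functions in $\mathcal F$ are dense in $\mathcal F$;
\item[(Q3)] countably many continuous functions in $\mathcal F$ separate the points of $E$.
\end{itemize}
Then $(\CE,\mathcal F)$ is the Dirichlet form of an $m$-symmetric Hunt process on $E$.
Indeed, the form is quasi-regular \cite[Definition IV.3.1]{MR}, hence strictly quasi-regular
because $1\in\mathcal F$ \cite[Proposition V.2.15]{MR}, and so \cite[Theorem V.2.13]{MR}
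applies. If also $\CE(1,1)=0$, then the process is recurrent \cite[Theorem 1.6.3]{FOT}.

\begin{theorem}[Evans and Lidman]
\label{T:main}
\begin{itemize}
\item[(i)] The form $(\CE,\CD^*(\CE))$ is symmetric, non-negative definite, Markovian and
closed. It is thus a Dirichlet form on $L^2(\Twr,\mathbf P)$.
\item[(ii)] The set $\CL$ is a vector lattice and an algebra contained in $\CD^*(\CE)$. Its
closure $\CD(\CE)$ in $\CD^*(\CE)$ is the domain of a Dirichlet form $(\CE,\CD(\CE))$.
\item[(iii)] The form $(\CE,\CD(\CE))$ is the Dirichlet form of a recurrent
$\mathbf P$-symmetric Hunt process on $(\Twr,d_{\mathrm{GH^{wr}}})$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) This is the usual argument for jump forms; compare \cite[Example 1.2.4]{FOT}. By
Proposition~\ref{P:J}(ii), changing $u$ on a $\mathbf P$-null set changes $\nabla u$ only on a
$\mathbf J$-null set, so the form is well defined. It is plainly symmetric and non-negative
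definite. If $\theta:\R\to\R$ is $1$-Lipschitz with $\theta(0)=0$, then
\begin{equation}
\label{E:contraction}
|\theta\circ u|\le|u|
\qquad\text{and}\qquad
|\nabla(\theta\circ u)|\le|\nabla u|,
\end{equation}
so the form is Markovian.

Let $(u_n)$ be Cauchy for $\|\cdot\|_\CE$, and let $u$ be its limit in $L^2(\mathbf P)$. Along
a subsequence, $u_n\to u$ holds $\mathbf P$-a.e., and so $\nabla u_n\to\nabla u$ holds
$\mathbf J$-a.e.\ by Proposition~\ref{P:J}(ii). Since $(\nabla u_n)$ is Cauchy in
$L^2(\mathbf J)$, it converges there to $\nabla u$. Thus the form is closed. Its domain is dense
because it contains $\CL$, as we show next.

\noindent
(ii) By Proposition~\ref{P:metric}, $\CL$ is exactly the set of bounded Lipschitz functions on
the metric space $(\Twr,D)$. It is therefore a vector lattice and an algebra, and it is dense
in $L^2(\mathbf P)$. It lies in $\CD^*(\CE)$ by Proposition~\ref{P:J}(iii). Hence
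$(\CE,\CD(\CE))$ is densely defined and closed.

Bounded sequences in a Hilbert space have weakly convergent subsequences. This gives the
following fact, which we use twice.
\begin{itemize}
\item[($*$)] If a sequence in a closed linear subspace $V$ of $\CD^*(\CE)$ is bounded for
$\|\cdot\|_\CE$ and converges in $L^2(\mathbf P)$, then its limit belongs to $V$.
\end{itemize}
Given $u\in\CD(\CE)$ and $\theta$ as above, take $u_n\in\CL$ with $\|u_n-u\|_\CE\to0$. The
functions $\theta\circ u_n\in\CL$ are bounded for $\|\cdot\|_\CE$ by \eqref{E:contraction}, and
they converge to $\theta\circ u$ in $L^2(\mathbf P)$. By ($*$), $\theta\circ u\in\CD(\CE)$. So
$(\CE,\CD(\CE))$ is Markovian.

\noindent
(iii) The space $\Twr$ is Polish by Proposition~\ref{P:metric}. We have $1\in\CL$ and
$\CE(1,1)=0$, and (Q2) holds by the definition of $\CD(\CE)$. Fix a dense sequence $(T_i)$ in
$\Twr$. The functions $1\wedge D(\cdot,T_i)$ belong to $\CL$ and separate points, which gives
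(Q3).

It remains to check (Q1). Put
\[
u_n:=1\wedge\min_{i\le n}D(\cdot,T_i)\in\CL.
\]
Then $u_n\to0$ everywhere, $0\le u_n\le1$, and $|\nabla u_n|\le2\Delta\in L^2(\mathbf J)$. By
dominated convergence, $\|u_n\|_\CE\to0$. Choose $n_k$ with $\|u_{n_k}\|_\CE\le4^{-k}$, and for
$j\ge1$ set
\[
K_j:=\bigcap_{k\ge j}\{u_{n_k}\le2^{-k}\},
\qquad
h_j:=\sum_{k\ge j}2^k u_{n_k}.
\]
The sets $K_j$ are closed and increasing. For each $k\ge j$, the set $K_j$ is covered by $n_k$
closed $D$-balls of radius $2^{-k}$. Since $D$ is complete, $K_j$ is compact. The series for
$h_j$ converges in $\CD(\CE)$, with $\|h_j\|_\CE\le2^{1-j}$, and $h_j\ge1$ a.e.\ outside $K_j$.

Let $V$ be the closure of the linear space of functions in $\CD(\CE)$ that vanish a.e.\ outside
some $K_j$. Take $u\in\CL$ with $0\le u\le1$. By (ii), the function $(u-h_j)^+$ belongs to
$\CD(\CE)$, and it vanishes a.e.\ outside $K_j$. Its norm is at most $\|u\|_\CE+1$ by
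\eqref{E:contraction}, and it tends to $u$ in $L^2(\mathbf P)$ as $j\to\infty$. By ($*$),
$u\in V$. Such functions $u$ span $\CL$, so $V=\CD(\CE)$. This is (Q1).
\end{proof}

\begin{remark}
Trees enter the last proof only through Propositions~\ref{P:metric} and~\ref{P:J}. The same
argument applies to any complete separable metric space with a Borel probability measure and a
symmetric jump measure, provided that the squared distance is integrable for the jump measure
and its marginals do not charge null sets.
\end{remark}

\end{document}
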